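\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\pr}{\noindent{\bf [Proof]}\quad}
\newcommand{\prend}{\hfill\qed\medskip}
\newcommand{\LCM}{{\rm LCM}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\CG}{{\cal G}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CP}{{\cal P}}
\newcommand{\CT}{{\cal T}}
\newcommand{\CD}{{\cal D}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tb}{\tilde{\beta}}
\newcommand{\tg}{\tilde{g}}

\begin{document}

\title{A short proof of the correspondence between holomorphic vertex operator algebras and invariant deep holes of the Leech lattice}
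\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lam and Miyamoto showed that the holomorphic VOAs of central charge $24$ with non-abelian weight one space correspond to certain pairs $(\tau,\tb)$, where $\tau\in Co_0$ and $\tb$ is a deep hole of the Leech lattice fixed by $\tau$. We give a shorter proof. For eight of the eleven classes of $\tau$, the deep hole property follows by extending one reflection to the Lorentzian lattice $\Pi_{25,1}$. For the other three it is read off from one twisted module. We also derive the $\ell$-duality of the fixed point lattice from an $\mathfrak{sl}_2$-argument and the uniqueness of the Leech lattice.
\end{abstract}

\section{Introduction}

Let $V$ be a strongly regular holomorphic vertex operator algebra (VOA) of central charge $24$ with $V_1$ non-abelian. The orbifold of $V$ by the inner automorphism attached to a W-element is the Leech lattice VOA $V_\Lambda$ \cite{ELMS,CLM,MS}. Hence $V$ is the orbifold of $V_\Lambda$ by the reverse automorphism
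\[
\tg=\hat\tau\exp(2\pi i\beta(0)),\qquad \tau\in Co_0=O(\Lambda),\quad \beta\in\bQ\Lambda^\tau,
\]
where $\hat\tau$ is a standard lift. Such a $\tg$ is called a \emph{generalized deep hole}. Lam and Miyamoto \cite{LM} discovered how to turn it into an ordinary deep hole of $\Lambda$. The purpose of this article is to give a simpler proof of their four main theorems, the last of which is the principal one.

Set $\CP_0=\CP_1\cup\CP_2$, where
\[
\CP_1=\{1A,2A,3B,4C,5B,6E,7B,8E\},\qquad \CP_2=\{2C,6G,10F\}.
\]
The order $\ell$ of $\hat\tau$ is $|\tau|$ on $\CP_1$ and $2|\tau|$ on $\CP_2$.

\begin{mainthm}[see Theorem \ref{dual} and Proposition \ref{P0}]
If $\tg$ is a generalized deep hole, then $\tau\in\CP_0$. For each $\tau\in\CP_0$ there is an isometry $\varphi:\sqrt\ell(\Lambda^\tau)^*\to\Lambda^\tau$.
\end{mainthm}

We always take $\varphi$ from Theorem \ref{dual}. Put $\tb=\sqrt\ell\varphi(\beta)$ and $N=\Lambda_{\tb}+\bZ\tb$, where $\Lambda_{\tb}=\{\lambda\in\Lambda\mid\la\lambda,\tb\ra\in\bZ\}$. Let $L^*$ be the lattice of eigenvalues on $V$ of a Cartan subalgebra of $V_1$.

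\begin{mainthm}[see Proposition \ref{adm}]
For $\beta$ as in Main Theorem \ref{M3}, we have $N^\tau=\sqrt\ell\varphi(L^*)$.
\end{mainthm}

\begin{mainthm}[see Theorem \ref{deephole}]\label{M3}
If $\tg$ is a generalized deep hole, then $\beta$ can be chosen so that $\tb$ is a deep hole of norm $2$.
\end{mainthm}

As in \cite{LM}, let $\CT$ consist of the pairs $(\tau,\tb)$ such that
\begin{itemize}
\item[(C1)] $\tau\in\CP_0$, and $\tb$ is a deep hole of norm $2$ fixed by $\tau$;
\item[(C2)] $|\tau|$ divides the Coxeter number of $N$;
\item[(C3)] the coinvariant lattice $N_\tau$ is isometric to $L_A(c_\tau)$ (see Appendix \ref{app}).
\end{itemize}
Write $(\tau,\tb)\sim(\tau',\tb')$ if there are $x\in Co_0$ and $\lambda\in\Lambda$ such that $\tb'=x(\tb-\lambda)$ and $x^{-1}\tau'x$ is conjugate to $\tau$ in $O(N)$.

\begin{mainthm}[see Theorem \ref{Main}]
The orbifold construction induces a bijection from $\CT/\!\sim$ onto the set of isomorphism classes of strongly regular holomorphic VOAs of central charge $24$ with non-abelian weight one space.
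\end{mainthm}

In \cite{LM}, Main Theorem \ref{M3} is proved by listing the possible counterexamples $V_1$ and testing them against Niemeier lattices. The inclusion $\tau\in\CP_0$ is proved by a minimal counterexample argument involving intermediate orbifolds, and $\varphi$ is found from Gram matrices. Here these three steps are replaced by the two short arguments of \S\ref{S:proof}, one congruence (\S\ref{S:tau}), and a gluing argument (\S\ref{S:dual}). One can also reach a bijection by comparing the classifications in \cite{MS2} or \cite{DSW} with H\"ohn's table of glue vectors \cite{Ho}. We use none of these classifications, nor Schellekens' list, nor any uniqueness theorem for a given semisimple $V_1$.

Besides standard theory, we take from the literature the orbifold theorem of \cite{ELMS,MS} and the data on $Co_0$ stated in Appendix \ref{app}. Some of these data were obtained by computer. No result of \cite{LM} is assumed.

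Several ideas are borrowed. The passage from $\beta$ to $N$, the use of full components, and the detection of a deep hole by a positive linear relation come from \cite{LM}. The Lorentzian method is due to Conway and Borcherds \cite{CS,Bo85,Bo87}, and the relevance of glue vectors to H\"ohn \cite{Ho}. Lemma \ref{short} exploits the principle behind the generalized hole diagrams of \cite{MS2}. The Weyl chamber argument in Theorem \ref{dual} is familiar from Kond\=o's work \cite{Ko}. For $\tau\in\CP_1$ of squarefree order, the existence of $\varphi$ already appears in \cite{RS}.

\section{Some previous results}

We write $x^2=\la x,x\ra$ for the norm. For an even lattice $K$, let $\CD(K)=K^*/K$, with quadratic form $q(x)=x^2/2\bmod\bZ$. The \emph{level} of $K$ is the order of $q$. We write $K(a)$ for $K$ with its form multiplied by $a$, and $W(K)$ for the group generated by the reflections in vectors of norm $2$. We use the gluing of lattices \cite{Ni} freely.

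Throughout, $\tau\in Co_0$ has order $m$ and frame shape $\prod t^{b_t}$, and $\pi$ is the projection onto its fixed space. Thus $\pi\Lambda=(\Lambda^\tau)^*$ and $m\pi\Lambda\subseteq\Lambda^\tau$. Set $\phi(\tau)=1-\frac1{24}\sum b_t/t$. When $\phi(\tau)<1$, define $\ell$ by $\phi(\tau)=1-1/\ell$. On $\CP_0$ this agrees with the Introduction.

\subsection{Orbifolds and W-elements}

Let $f$ be an automorphism of order $n$ of a strongly regular holomorphic VOA, and let $T^k$ be the irreducible $f^k$-twisted module. Assume that $T^k$ has positive weights for $0<k<n$ and that $T^1$ has a nonzero vector of integral weight. By \cite{EMS}, $f$ acts on each $T^k$ in such a way that $f^k$ fixes the vectors of integral weight, and $\bigoplus_{k\in\bZ/n\bZ}(T^k)^f$ is a strongly regular holomorphic VOA. Its summands are irreducible modules for the summand of degree $0$. The \emph{reverse automorphism} acts by $e^{2\pi ik/n}$ in degree $k$. Repeating the construction with it returns the original VOA and $f$.

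Let $V$ be as in the Introduction. By \cite{DM}, $V_1=\bigoplus\CG_j$ is semisimple and
\[
h_j^\vee/k_j=C:=(\dim V_1-24)/24\qquad\text{for all }j,
\]
where $h^\vee_j$ and $k_j$ are the dual Coxeter number and the level of the simple ideal $\CG_j$. Fix a Cartan subalgebra $\CH$ and identify it with its dual. We call its eigenvalues \emph{charges}. The charges of $V$ form the lattice $L^*$, which is dual to the lattice $L$ of \cite{LM}. The roots of $\CG_j$ have norm $2/k_j$ or $2/(r_jk_j)$, where $r_j$ is the lacing number, and each coroot $2\gamma/\gamma^2$ pairs integrally with $L^*$.

For a given simple ideal, let $\gamma_0$ be the lowest root and $\gamma_1,\gamma_2,\dots$ the simple roots. With the usual labels $a_i$, where $a_0=1$, we have
\begin{equation}\label{labels}
\sum a_i\gamma_i=0,\qquad \sum a_i\gamma_i^2/2=C.
\end{equation}
The \emph{W-element} $\alpha\in\CH$ is determined by the equations
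\begin{equation}\label{W}
\la\alpha,\gamma_i\ra+\delta_{i0}=\gamma_i^2/(2C)
\end{equation}
for all simple ideals. Any two W-elements are conjugate under $\Aut(V)$.

\begin{thm}[{\cite[\S5]{ELMS}, \cite{MS}}]\label{input}
The automorphism $g=\exp(2\pi i\alpha(0))$ has order $n=\LCM(r_jh_j^\vee)$, and the orbifold of $V$ by $g$ is $V_\Lambda$. Let $\tg$ be the reverse automorphism and $\tau$ its image in $Co_0$. Then $\dim V_1=24+24n(1-\phi(\tau))$, and all weights of the $\tg$-twisted module are at least $1$.
\end{thm}

In this situation $\CH=V_1^g=\bC\Lambda^\tau$. Moreover $\phi(\tau)<1$ and
\begin{equation}\label{nlC}
n=\ell C,\qquad \ell=\LCM(r_jk_j).
\end{equation}

\subsection{Deep holes}\label{S:holes}

The following facts are in \cite[Chapters 16, 18, 23--27]{CS} and \cite{Bo85}. A Niemeier lattice either is isometric to $\Lambda$ or has a root system of rank $24$.

Let $\Pi=\Lambda\oplus\bZ^2$ with $(\lambda,a,b)^2=\lambda^2-2ab$, and let $w=(0,0,1)$. The \emph{height} of $v$ is $-\la v,w\ra$. The lattice $w^\perp$ is positive semidefinite with radical $\bZ w$, and it has no vectors of norm $2$. The Leech roots $\rho_\lambda=(\lambda,1,\lambda^2/2-1)$, $\lambda\in\Lambda$, are the simple roots of a chamber of $W(\Pi)$. The stabilizer of this chamber is the affine isometry group $Co_\infty$ of $\Lambda$.

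Let $\tb\in\bQ\Lambda$ have norm $2$ and order $h$ modulo $\Lambda$. Then $z=h(\tb,1,1)$ is primitive and isotropic, and
\[
z^\perp/\bZ z\cong N,\qquad(\lambda,k,b)\mapsto k\tb-\lambda .
\]
We have $\la\rho_\lambda,z\ra=h(1-(\tb-\lambda)^2/2)$, and the covering radius of $\Lambda$ is $\sqrt2$. So $\tb$ is a deep hole exactly when $\la\rho_\lambda,z\ra\le0$ for all $\lambda$. In that case $h$ is the Coxeter number of $N$. The vectors of norm $2$ in $\tb+\Lambda$, which we call \emph{vertices}, then form the extended Dynkin diagram of $N$.

\section{Irreducible twisted modules for the Leech lattice VOA}\label{S:tw}

Let $f\in\Aut(V_\Lambda)$ have finite order and image $\nu\in Co_0$. There is $y\in\bQ\Lambda^\nu$ with $f(e^\lambda)=e^{2\pi i\la y,\lambda\ra}e^\lambda$ for $\lambda\in\Lambda^\nu$. Then $f$ is conjugate to $\hat\nu\exp(2\pi iy(0))$, and the conjugacy classes of such $f$ correspond to the $Co_0$-orbits of pairs $(\nu,y+(\Lambda^\nu)^*)$ \cite{MS}. The $f$-twisted module is
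\begin{equation}\label{tw}
M(1)[\nu]\otimes\bC[y+(\Lambda^\nu)^*]\otimes T_\nu ,
\end{equation}
with $T_\nu\ne0$ finite dimensional \cite{DL,BK}. The vectors $e^\mu\otimes t$ have weight $\phi(\nu)+\mu^2/2$, and oscillators add positive multiples of $1/|\nu|$. We use the convention for twisted modules in which the shift is $+y$. The opposite convention replaces the pair $(\tau,\beta)$ attached to $V$ by $(\tau^{-1},-\beta)$, which does not affect the results.

Let $\tg=\hat\tau\exp(2\pi i\beta(0))$ have order $n$, with $\phi(\tau)<1$. Suppose that $T^1$ has a nonzero vector of integral weight and of charge $\beta$ with respect to $\CH=\bC\Lambda^\tau$. This holds if $\beta^2=2/\ell$, and it always implies
\begin{equation}\label{betanorm}
\beta^2/2\in1/\ell+\tfrac1m\bZ.
\end{equation}
Denote the orbifold by $V(\tau,\beta)=\bigoplus V^{(k)}$. Note that $V^{(0)}_1=\CH$.

On vectors of charge $x\in\pi\Lambda$, the automorphism $\hat\tau^m$ acts by $(-1)^{mx^2}$ \cite[\S2]{MS2}. Hence $\tg^m$ acts by $e^{2\pi i\chi(x)}$, where
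\[
\chi:\pi\Lambda\to\bQ/\bZ,\qquad\chi(x)=m\la\beta,x\ra+mx^2/2 .
\]
So $n=m|\chi|$, where $|\chi|$ is the order of this character. Put $P=\ker\chi$.

\begin{lmm}\label{charges}
The set of charges of $V^{(k)}$ is $k\beta+P$.
\end{lmm}

\pr The charges of $V^{(0)}$ lie in $P$. Given $x\in P$, choose $\lambda\in\Lambda$ with $\pi\lambda=x$ whose $\tau$-orbit has length $m$. Then $\sum_{i=0}^{m-1}\tg^ie^\lambda$ is a nonzero invariant vector of charge $x$. The general case follows because $V(\tau,\beta)$ is simple and each $V^{(k)}$ is an irreducible $V^{(0)}$-module.
\prend

\begin{defn}
The pair $(\tau,\beta)$ is \emph{toral} if $\beta$ has order $n$ modulo $P$.
\end{defn}

This says that the charge of a vector determines its degree. Equivalently, the reverse automorphism is $\exp(2\pi ix(0))$ for some $x\in\bR\Lambda^\tau$. In that case $\CH$ is its own centralizer in $V(\tau,\beta)_1$, so it is a Cartan subalgebra. A generalized deep hole is toral, with $\beta$ any charge of $V^{(1)}$.

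\begin{lmm}\label{short}
If $\tau\in\CP_1$, then $\pi\Lambda$ has no vector of norm $2/m$.
\end{lmm}

\pr Let $x$ be such a vector. Its orthogonal complement in $\bQ\Lambda^\tau$ has dimension at least $5$, so it represents every positive rational number. Choose $y$ in it with $y^2=3/(2m)$, and put $\beta=y-x/2$ and $\beta'=y+x/2$. Both have norm $2/m=2/\ell$, and $\la\beta,\beta'\ra=1/m>0$.

By \eqref{tw}, $V(\tau,\beta)$ has nonzero vectors $X,X'\in V^{(1)}_1$ of charges $\beta,\beta'$. Choose $Y\in V_1^{(-1)}$ of charge $-\beta$ with $\la X,Y\ra=1$. Then $[X,Y]\in V_1^{(0)}=\CH$, so $[X,Y]=\beta$ by invariance of the form. Thus $X,Y,\beta$ span a copy of $\mathfrak{sl}_2$ for which $X'$ has positive weight. Hence $[Y,X']\neq0$. But this vector lies in $V_1^{(0)}=\CH$ and has charge $x\ne0$, a contradiction.
\prend

\section{Leech lattice and $\ell$-duality}

In this section $\tau\in\CP_0$. The labels (A1)--(A4) refer to Appendix \ref{app}.

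\subsection{$\ell$-duality}\label{S:dual}

For $\tau\in\CP_1$, put $\tau_0=\tau$. For $\tau\in\CP_2$, put
\[
p=m/2\in\{1,3,5\},\qquad\sigma=\tau^p\in2C,\qquad\tau_0=\tau^2 .
\]
In both cases $\tau_0\in\CP_1$. Set $m_0=|\tau_0|$ and $E=\Lambda^{\tau_0}$.

For $\tau\in\CP_2$, the isometries $\tau$ and $\sigma$ agree on $E$. Both eigenlattices of $\sigma$ in $\Lambda$ are isometric to $D_{12}^+(2)$ by (A1). On each of them $\tau_0$, having odd order, permutes a frame of twelve orthogonal vectors of norm $2$. If $p>1$, comparing ranks shows that the cycle shape is $1^ap^a$ with $a=12/(p+1)$.

Since $D_{12}^+$ is unimodular, $\Lambda^\sigma=(1+\sigma)\Lambda$. Summing over $\la\tau_0\ra$ shows that $p$ annihilates $\Lambda^\tau/(1+\sigma)E$. So does $2$, and therefore
\begin{equation}\label{trace}
\Lambda^\tau=(1+\sigma)E\subseteq2\pi\Lambda\qquad(\tau\in\CP_2).
\end{equation}

\begin{thm}\label{dual}
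There is a linear bijection $\theta:E^*\to E$ which commutes with $\tau$ and multiplies norms by $m_0$. The map $\psi=(\ell/m)\theta$ sends $\pi\Lambda$ onto $\Lambda^\tau$ and multiplies norms by $\ell$. In particular, $\varphi=\psi/\sqrt\ell$ is an isometry $\sqrt\ell(\Lambda^\tau)^*\to\Lambda^\tau$.
\end{thm}

\pr The lattice $M=E^*(m_0)$ is even, as $E$ has level $m_0$. We first check that $M$ and $E$ are $\tau$-equivariantly isometric at each prime dividing $m_0$. Write $[a]$ for the rank one lattice with a generator of norm $a$, and $U$ for the hyperbolic plane.

For $\tau\in\CP_1$ we read the local structure from the genus symbols in Table \ref{T:P0}. At an odd prime, $E$ is a sum of copies of $[1]\oplus[m]$. At $2$ it is a sum of copies of $U\oplus U(m)$, together with $[2]\oplus[2]$ if $m=4$, or $[-2]\oplus[-4]$ if $m=8$. For $\tau\in\CP_2$ with $p>1$, each eigenlattice of $\sigma$ in $E\otimes\bZ_p$ is a sum of copies of $[2]\oplus[2p]$. Every summand $J$ just named satisfies $J^*(m_0)\cong J$, as required.

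We may therefore glue $M$, in place of $E$, to $\Lambda_{\tau_0}$. This gives a Niemeier lattice $N'$ on which $\tau$ acts with its original frame shape.

Suppose that $N'$ has roots. None lies in $\Lambda_{\tau_0}$, so $\tau_0$ fixes a regular vector and permutes a system of $24$ simple roots. The trace of $\tau_0$ is positive, so it fixes a root. This root lies in $M$, contrary to Lemma \ref{short}. Hence $N'\cong\Lambda$, and by (A1) the isometry can be chosen to commute with $\tau$. Its restriction to $M$ is $\theta$.

For $\tau\in\CP_1$ there is nothing more to prove. For $\tau\in\CP_2$ we have $2\pi\Lambda=(1+\sigma)E^*$, so $\psi(\pi\Lambda)=(1+\sigma)E=\Lambda^\tau$.
\prend

We fix one such $\theta$ for each $\tau$.

\begin{lmm}\label{ext}
Every isometry of $\CD(\Lambda_{\tau_0})$ commuting with $\tau$ is induced by some $x\in O(\Lambda_{\tau_0})$ with $x\tau x^{-1}\in\tau\la\tau_0\ra$ on $\Lambda_{\tau_0}$. Consequently:
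\begin{enumerate}
\item[(1)] every isometry of $E$ commuting with $\tau$ extends to an element of $Co_0$ normalizing $\la\tau\ra$;
\item[(2)] if $\tau\in\CP_1$, every isometry of $\Gamma:=\Pi^\tau=\Lambda^\tau\oplus\bZ^2$ extends to $\Pi$.
\end{enumerate}
\end{lmm}

\pr A lift $x$ exists by (A2). It normalizes the group $G_{\tau_0}$ of (A2), hence also $\la\tau_0\ra$, which is its only cyclic subgroup of order $m_0$. This settles $\CP_1$. For $\tau\in\CP_2$, the commutator $x\tau x^{-1}\tau^{-1}$ lies in $G_{\tau_0}$, which is trivial, cyclic of order $3$, or dihedral of order $10$. It centralizes $\tau_0$, so it lies in $\la\tau_0\ra$. Statements (1) and (2) follow by gluing.
\prend

\subsection{The associated Niemeier lattice}

Let $\tb\in\bQ\Lambda^\tau$ be any vector of norm $2$, and put $\beta=\psi^{-1}(\tb)$. Then $\beta^2=2/\ell$, so $V(\tau,\beta)$ is defined.

Let $h$ and $h_1$ be the orders of $\tb$ modulo $\Lambda^\tau$ and modulo $\pi\Lambda$, and put $\xi=h_1\tb$. We have $N_\tau=\{\lambda-\pi\lambda\mid\lambda\in\Lambda,\ \pi\lambda\in\bZ\xi\}$. So $N_\tau/\Lambda_\tau$ corresponds to the isotropic subgroup $\la\xi\ra$ of $\CD(\Lambda^\tau)$, whose order $h/h_1$ divides $m$.

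\begin{defn}
The pair $(\tau,\tb)$ is \emph{admissible} if $[N_\tau:\Lambda_\tau]=m$ and the level of $N_\tau$ divides $m$. Equivalently, $h=mh_1$ and $mq$ vanishes on $\xi^\perp\subseteq\CD(\Lambda^\tau)$.
\end{defn}

\begin{prop}\label{adm}
The pair $(\tau,\beta)$ is toral if and only if $(\tau,\tb)$ is admissible. In that case $n=h$, and $\psi$ maps the charges of $V^{(k)}$ onto $k\tb+\Lambda^\tau_{\tb}$, so that $\psi(L^*)=N^\tau$. If in addition $\tau\in\CP_2$, then $h\equiv2\pmod4$.
\end{prop}

\pr In terms of $\lambda=\psi(x)\in\Lambda^\tau$, we have $\chi(x)=\frac m\ell(\la\tb,\lambda\ra+\lambda^2/2)$.

Let $\tau\in\CP_1$. Then $\chi(x)=\la\tb,\lambda\ra$, so $n=mh_1$ and $\psi(P)=\Lambda^\tau_{\tb}$. Thus $\beta$ has order $h$ modulo $P$. Since $mq=0$, all the claims follow.

Let $\tau\in\CP_2$. By \eqref{trace}, the $2$-part of $\CD(\Lambda^\tau)$ is $\frac12\Lambda^\tau/\Lambda^\tau$. The function $mq$ is a character of order $2$, with value $\lambda^2/4$ at $\lambda/2$. So it vanishes on $\xi^\perp$ if and only if
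\begin{equation}\label{char}
\la\xi,\lambda\ra\equiv\lambda^2/2\pmod 2\qquad\text{for all }\lambda\in\Lambda^\tau.
\end{equation}

Assume \eqref{char}. Then $\xi$ has even order, so $h$ is even. Apply \eqref{char} to $\sum_{j=0}^{p-1}\tau_0^j\lambda$ for $\lambda\in\Lambda^\sigma$. This shows that $m\xi$ is a characteristic vector of the unimodular lattice $\Lambda^\sigma(\frac12)$ of rank $12$. Its norm in that lattice is $(mh_1)^2$, so $(mh_1)^2\equiv12\pmod8$. Hence $h_1$ is odd, and \eqref{char} gives $h_1\chi=0$. Conversely, suppose $h_1\chi=0$. Then $h_1$ is odd, since otherwise $\xi/2\in\pi\Lambda$, and \eqref{char} follows.

The character $2\chi$ has order $h_1$. So $mh_1$ divides $n$, with equality exactly when \eqref{char} holds. On the other hand, $\chi(k\beta)=k^2/2$ whenever $h\mid k$. So the order of $\beta$ modulo $P$ is $\LCM(2,h)$, which divides $mh_1$. Thus the pair is toral if and only if \eqref{char} holds and $h=mh_1$. In that case $|\chi|$ is odd, so $\psi(P)=\psi(\ker2\chi)=\Lambda^\tau_{\tb}$.
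\prend

\subsection{Roots of $V_1$}

Let $(\tau,\tb)$ be admissible and $V=V(\tau,\beta)$. Then $\beta$ is a root, so $V_1$ is non-abelian. For a root $\gamma$ of $V_1$, put
\[
s(\gamma)=\ell\gamma^2/2=\psi(\gamma)^2/2\in\bZ .
\]
By a \emph{lift} of $\gamma$ we mean a preimage of $\psi(\gamma)\in N^\tau$ in $z^\perp$. The lifts lie in $\Gamma$. If $\gamma$ has degree $k$, their heights are the elements of $k+n\bZ$.

\begin{lmm}\label{roots}
\begin{enumerate}
\item[(1)] Every lift of $\gamma$ lies in $s(\gamma)\Gamma^*$. In particular, $s(\gamma)$ divides its height, and the reflection in it preserves $\Gamma$.
\item[(2)] If $\tau\in\CP_1$, then $\Gamma\cong N^\tau\oplus U(m)$, with $z$ corresponding to a standard basis vector of $U(m)$.
\end{enumerate}
\end{lmm}

\pr We have $z/m=(\xi,h_1,h_1)\in\Gamma^*$. Since $z$ is primitive, there is $u\in\Gamma^*$ with $\la u,z\ra=1$. Then $mu\in\Gamma$ and $\Gamma=(\Gamma\cap z^\perp)+\bZ mu$.

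(1) Write $s=s(\gamma)$. The integrality of the coroot of $\gamma$ says that $\psi(\gamma)/s\in(N^\tau)^*$. This vector has $q=1/s$, and $N^\tau$ has the same level as $N_\tau$, so $s\mid m$. A lift of $\gamma$ therefore pairs into $s\bZ$ both with $\Gamma\cap z^\perp$ and with $mu$.

(2) Here $u^2/2\in\frac1m\bZ$, so we can make $u$ isotropic by adding a multiple of $z/m$. Then $z$ and $mu$ span a copy of $U(m)$ contained in $m\Gamma^*$, and this splits off.
\prend

\section{Deep hole}

Our aim is the following theorem. The hypothesis on $\tau$ will be removed in Section \ref{S:tau}.

\begin{thm}\label{deephole}
Let $V$ and $\tg$ be as in Theorem \ref{input}, and assume $\tau\in\CP_0$. Then $\beta$ can be chosen so that $(\tau,\psi(\beta))\in\CT$.
\end{thm}

\subsection{The coinvariant lattice $N_\tau$}

\begin{lmm}\label{witt}
Let $D$ be a discriminant form with $kq=0$. Then $O(D)$ is transitive on the isotropic cyclic subgroups of order $k$.
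\end{lmm}

\pr We may assume that $k>1$ is a prime power. Call two elements \emph{paired} if their inner product has order $k$. Two paired isotropic elements span an orthogonal summand, so an isometry exchanges them.

Let $\xi,\xi'$ be isotropic of order $k$ and not paired. As $D$ is not a union of two proper subgroups, some $\eta$ is paired with both. Adding a multiple of $\xi$ makes $\eta$ isotropic and keeps it paired with both.
\prend

\begin{prop}\label{C3}
Let $\tau\in\CP_0$, and let $\tb\in\bQ\Lambda^\tau$ have norm $2$. Then $(\tau,\tb)$ is admissible if and only if (C3) holds, and in that case $\tau\in W(N)$. Hence $\CT$ is the set of admissible pairs in which $\tb$ is a deep hole.
\end{prop}

\pr By (A3), $L_A(c_\tau)/\Lambda_\tau$ is cyclic of order $m$. We claim that the level of $L_A(c_\tau)$ divides $m$. This is clear for $\CP_1$. For $\CP_2$, each component $A_{t-1}$ of $R_\tau$ has $t\in\{2,2p\}$, and the entries of $c_\tau$ are odd. So $mq(y)\equiv\frac12\sum y_i\equiv p\la y,c_\tau\ra$ for $y=(y_i)\in\CD(R_\tau)$, which proves the claim. Comparing determinants, we see that (C3) implies admissibility.

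Conversely, let the pair be admissible. It suffices to find an isometry of $\Lambda_\tau$ which normalizes $\la\tau\ra$ and carries $N_\tau$ to $L_A(c_\tau)$, since (A3) then also gives $\tau\in W(N)$. For $\CP_1$ such an isometry exists by Lemmas \ref{witt} and \ref{ext}.

For $\CP_2$, the two overlattices define subgroups of $\CD(\Lambda_\tau)$ with the same $2$-part, generated by the element that represents the character $mq$. It remains to match their $p$-parts when $p>1$. Decompose $\CD(\Lambda_{\tau_0})=D^+\oplus D^-$ under $\sigma$. The lattice $\Lambda_\tau$ is obtained by gluing $\Lambda_{\tau_0}$ to $E\cap\Lambda_\sigma$ along $D^-$, and the $p$-part of $\CD(\Lambda_\tau)$ is $D^+$. By Lemma \ref{witt}, an isometry of $D^+$ matches the two $p$-parts. Extend it by the identity on $D^-$, lift it to $\Lambda_{\tau_0}$ by Lemma \ref{ext}, and extend the lift by the identity on $E\cap\Lambda_\sigma$.

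Finally, (C2) holds for an admissible deep hole because $h=mh_1$.
\prend

\subsection{Existence of shortest roots}

Let $V$ be as in Theorem \ref{deephole}. An ideal $\CG_j$ is called \emph{full} if $r_jk_j=\ell$, or equivalently $r_jh_j^\vee=n$.

\begin{lmm}\label{full}
$V_1$ has a full ideal.
\end{lmm}

\pr By \eqref{nlC}, this is clear when $\ell$ is $1$ or a prime power. Otherwise the rank of $V_1$ and $\ell$ are $(8,6)$, $(6,12)$ or $(4,20)$.

Suppose that no ideal is full. Then $V_1$ is not simple, and $n\ge2r_jh_j^\vee\ge2h_j$ for all $j$, where $h_j$ is the Coxeter number of $\CG_j$. Now
\[
\sum_j(h_j+1)\,{\rm rank}\,\CG_j=\dim V_1=24+24n/\ell .
\]
So in the three cases some $h_j$ is at least $2+n/2$, $3+n/3$ and $5+3n/10$, respectively. The first is impossible. The third gives $h_j\ge13$ in rank at most $3$, which is impossible too. The second gives $h_j\ge3+\frac23r_jh_j^\vee$, hence $h_j\geq9$, in rank at most $5$. The only candidates are $B_5$, $C_5$ and $F_4$, and each violates $h_j\ge3+\frac23r_jh_j^\vee$.
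\prend

\subsection{Roots of degree two}

\begin{lmm}\label{two}
Let $(\tau,\tb)$ be admissible, with $\tau\in\CP_2$ and $h>2$. A vector $\gamma$ is a root of $V(\tau,\beta)_1$ of degree $2$ with $s(\gamma)=2$ if and only if $\psi(\gamma)=y+\tau y$ for some $y\in\tb+E$ such that
\begin{equation}\label{pair}
y^2=2,\qquad\la y,\tau y\ra=0 .
\end{equation}
\end{lmm}

\pr Let $F$ be the set of $24$ frame vectors $\pm e_i$ of $\Lambda_\sigma\cong D_{12}^+(2)$. They are congruent to one another modulo $\Lambda$, and each vector of norm $4$ in $\Lambda_\sigma$ is a sum of two of them. Choose $e\in F$ fixed by $\tau_0$. For $\lambda\in\Lambda$ we have
\begin{equation}\label{e}
\la e,\lambda\ra\equiv\tfrac12\la\lambda,\sigma\lambda\ra\pmod\bZ .
\end{equation}
Indeed, both sides are $\frac12$ if $\lambda-\sigma\lambda$ lies in the spinor coset of $D_{12}^+$, and $0$ otherwise.

Suppose that $y$ lies in one of the cosets $\tb+E$ and $\tb+e+E$ and satisfies \eqref{pair}. Then $y-\tau y=e'+e''$ with $e',e''\in F$, and both are fixed by $\tau_0$, which has odd order. The vector $y-e'$ lies in the other coset, satisfies \eqref{pair}, and has the same image under $1+\tau$. So it suffices to prove the lemma with $\tb+e+E$ in place of $\tb+E$.

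For $\lambda\in E$, the standard lift $\hat\tau$ fixes the product $e^\lambda\cdot\hat\tau(e^\lambda)$ in the twisted group algebra. Hence $\hat\tau^2e^\lambda=(-1)^{\la\lambda,\sigma\lambda\ra}e^\lambda$. By \eqref{e}, the coset in \eqref{tw} for $T^2$ is therefore $2\beta+e+E^*$.

We claim that $\theta$ maps this coset onto $\tb+e+E$. For $\mu\in E^*$, both $p\mu$ and $\lambda=\theta^{-1}(p\mu)$ lie in $E$. By \eqref{e},
\[
\la\theta e,\mu\ra=\la e,\lambda\ra\equiv\tfrac p2\la\mu,\sigma\mu\ra\equiv\tfrac{p^2}2\la\mu,\sigma\mu\ra\equiv\la e,p\mu\ra\equiv\la e,\mu\ra ,
\]
as all terms lie in $\frac12\bZ$ and $p$ is odd. So $\theta e-e\in E$, which proves the claim.

Thus the vectors of $T^2$ are labelled by $y\in\tb+e+E$. A vector with label $y$ has charge $\gamma$ given by $\psi(\gamma)=y+\tau y$. Its weight is $1+(y^2-2+2j)/(2p)$, where the integer $j\ge0$ comes from the oscillators. If $s(\gamma)=2$, then $y^2\ge(\pi y)^2=1$. So weight one forces $j=0$ and \eqref{pair}.

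Conversely, \eqref{pair} gives a nonzero vector $t\in T^2$ of weight one with label $y$. It is fixed by $\tg^2$, and $\tg t$ has label $\tau y\ne y$. So $t+\tg t$ is a nonzero vector of $V_1^{(2)}$ with charge $\gamma$.
\prend

\subsection{Proof of Theorem \ref{deephole}}\label{S:proof}

Take a full ideal, with roots $\gamma_i$ as in \eqref{labels}, and put $s_i=\ell\gamma_i^2/2$. Each $s_i$ is $1$ or the lacing number. By \eqref{W} and \eqref{nlC}, $\gamma_i$ has degree $s_i$. So we may take for $\beta$ a root $\gamma_i$ with $s_i=1$, and then $\tb=\psi(\beta)$ has norm $2$. The pair is admissible by Proposition \ref{adm}. By Proposition \ref{C3}, it remains to show that $\tb$ is a deep hole.

\medskip\noindent{\bf The case $\tau\in\CP_1$.}
Let $v_i$ be the lift of $\gamma_i$ of height $s_i$. Then $v_i^2=2s_i$, and $\sum a_iv_i=z$ by \eqref{labels}, since $\ell C=n=h$.

Suppose that $\la\rho,z\ra>0$ for some Leech root $\rho=\rho_\lambda$. Then $\lambda\notin\Lambda^\tau$, for otherwise $T^1$ would have a vector of weight $1+((\tb-\lambda)^2-2)/(2\ell)<1$. So the $\tau$-orbit of $\rho$ has length $d\ge2$. Distinct Leech roots have non-positive inner products, whence
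\begin{equation}\label{upper}
(\pi\rho)^2=\la\rho,\pi\rho\ra\le2/d .
\end{equation}

Choose $i$ with $t:=\la\rho,v_i\ra>0$. The reflection of $\Gamma$ in $v_i$ sends $w$ to $w+v_i$, and it extends to $\Pi$ by Lemmas \ref{roots} and \ref{ext}. So no root of $\Pi$ is orthogonal to $w+v_i$. As $\la\rho,w+v_i\ra=t-1$, we get $t\ge2$.

The vector $v=\pi\rho-v_i/s_i$ is orthogonal to $w$, so $v^2\ge0$. That is,
\begin{equation}\label{lower}
(\pi\rho)^2\ge2(t-1)/s_i .
\end{equation}
Suppose that $t=2$ and equality holds. Then $v\in\bQ w$ and $\la v,v_i\ra=0$, so $v=0$. This gives $\la\rho,z\ra=0$, which is false. Hence $(\pi\rho)^2>2/s_i$ in all cases.

Now \eqref{upper} gives $2\le d<s_i\le3$, so $d=2$ and $s_i=3$. Since $2\pi\rho\in\Gamma$ and $v_i\in3\Gamma^*$, we get $3\mid t$. Then \eqref{lower} gives $(\pi\rho)^2\ge4/3$, contradicting \eqref{upper}.

\medskip\noindent{\bf The case $\tau\in\CP_2$.}
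A full ideal of type $G_2$ would give $n=12$, whereas $n\equiv2\pmod4$. So $s_i\le2$ for all $i$. If $s_i=1$, then $\psi(\gamma_i)$ is a vector of norm $2$ in $\tb+\Lambda$. If $s_i=2$, it is a sum of two such vectors by Lemma \ref{two}. Hence \eqref{labels} gives a linear relation with positive coefficients among certain vectors $y\in\tb+\Lambda$ of norm $2$.

Suppose that $v\in\tb+\Lambda$ has norm less than $2$. Then $(v-y)^2\ge4$ forces $\la v,y\ra<0$ for all these $y$, contradicting the relation.
\prend

\section{Classification of $\tau$}\label{S:tau}

\begin{prop}\label{P0}
In Theorem \ref{input}, we have $\tau\in\CP_0$.
\end{prop}

\pr Suppose first that $V_1$ has rank at most $4$. Since $\dim V_1>24$ and the levels $h_j^\vee/C$ are integers, $V_1$ is $B_{4,14}$, $C_{4,10}$, $D_{4,36}$ or $G_{2,24}^2$. By \eqref{nlC}, $\ell$ is $28$, $20$, $36$ or $72$. By (A1), either $\tau\in10F$, or $\tau$ has shape $6^4$ and $n=6$.

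As $\phi(\tau)<1$, (A1) now leaves only the seven classes of Table \ref{T:bad} to be excluded.

\begin{table}[ht]
\centering\small
\caption{The classes to be excluded}\label{T:bad}
\smallskip
\begin{tabular}{|c|cccc|ccc|}\hline
shape&$1^84^8/2^8$&$1^42^16^5/3^4$&$2^44^4$&$4^6$&$1^53^16^4/2^4$&$3^8$&$6^4$\\\hline
$m$&4&6&4&4&6&3&6\\
$\ell/m$&1&1&2&4&1&3&6\\
$\Lambda^\tau$&$E_8(2)$&$E_6(2)$&$D_4(2)^2$&$\bZ^6(4)$&$E_6^*(3)$&$E_8(3)$&$\bZ^4(6)$\\\hline
\end{tabular}
\end{table}

Let $\beta$ be a charge of $V^{(1)}$. If $k\beta\in\pi\Lambda$, then $\chi(k\beta)=k(k+2)m/\ell$ by \eqref{betanorm}. Since $(\tau,\beta)$ is toral,
\begin{equation}\label{obstruction}
\text{no $k$ with $0<k<n$ satisfies both } k\beta\in\pi\Lambda\ \text{ and }\ \tfrac\ell m\mid k(k+2).
\end{equation}
Also $(n/m)\chi=0$, that is, $\la n\beta,x\ra+nx^2/2\in\bZ$ for all $x\in\pi\Lambda$. This gives $2n\beta\in\Lambda^\tau$ for $4^6$ and $6^4$, and $n\beta\in\Lambda^\tau$ for the other five classes.

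In the first four columns it follows that $n\beta\in2\pi\Lambda$. Since $m\mid n$, the value $k=n/2$ violates \eqref{obstruction}.

For $1^53^16^4/2^4$, the norm of $n\beta$ is divisible by $3$, by \eqref{betanorm}. Vectors of $E_6^*(3)$ outside $E_6(3)=3\pi\Lambda$ have norm $4$ modulo $6$. So $k=n/3$ violates \eqref{obstruction}.

For $3^8$, we have $(n\beta)^2/2\in3\bZ$, so \eqref{betanorm} gives $9\mid n$. As $\Lambda^\tau=3\pi\Lambda$, the value $k=n/3$ again violates \eqref{obstruction}.

For $6^4$, we have $12\beta\in\Lambda^\tau$, so $(12\beta)^2/2\in3\bZ$. But this number lies in $4+24\bZ$ by \eqref{betanorm}.
\prend

\section{Reverse construction}

\begin{thm}\label{Main}
The map $(\tau,\tb)\mapsto V(\tau,\psi^{-1}(\tb))$ induces a bijection from $\CT/\!\sim$ onto the set of isomorphism classes of strongly regular holomorphic VOAs of central charge $24$ with non-abelian weight one space.
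\end{thm}

Pairs in $\CT$ are admissible, so the map takes values in this set. It is surjective by Proposition \ref{P0} and Theorem \ref{deephole}. We have to determine its fibres.

\subsection{W-elements and the automorphism $\tg$}

\begin{prop}\label{reverse}
For $(\tau,\tb)\in\CT$, the reverse automorphism of $\tg$ is given by a W-element of $V=V(\tau,\beta)$.
\end{prop}

\pr The reverse automorphism is $\exp(2\pi ix(0))$ with $x\in\bR\Lambda^\tau$, and no root takes an integral value on $x$. Translating $x$ by coroots and choosing the simple roots suitably, we may assume that $x$ lies in the open fundamental alcove.

For any simple ideal, put $d_i=n(\la x,\gamma_i\ra+\delta_{i0})$ and $s_i=s(\gamma_i)$. Then $d_i$ is a positive integer representing the degree of $\gamma_i$. So $d_i\ge s_i$ by Lemma \ref{roots}, and
\begin{equation}\label{ineq}
n=\sum a_id_i\ \ge\ \sum a_is_i=\ell C .
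\end{equation}
If $n=\ell C$, then $d_i=s_i$ in every ideal, and $x$ satisfies \eqref{W}. So it suffices to prove $n=\ell C$.

\medskip\noindent{\bf The case $\tau\in\CP_1$.}
A W-element of $V$ yields a pair $(\tau',\tb')\in\CT$ with $h'=\ell'C$. By Theorem \ref{dual} and Proposition \ref{adm}, $L^*$ has rank $l={\rm rank}\,\Lambda^\tau$ and determinant $m^{-2}\ell^{-l/2}$. These two numbers distinguish the eleven classes. After conjugating, we may therefore assume $\tau'=\tau$.

Now $N^\tau\cong L^*(\ell)\cong N'^{\,\tau}$. By Lemma \ref{roots}(2), an isometry of $\Gamma$ sends $z$ to $z'$. It extends to $\Pi$ by Lemma \ref{ext}, so $N\cong N'$. Comparing Coxeter numbers gives $n=h=h'=\ell C$.

\medskip\noindent{\bf The case $\tau\in\CP_2$.}
Let $\Delta$ be the component of the diagram of vertices that contains $\tb$, and let $X$ be its root lattice. Since $\tau\in W(N)$, it acts on $\Delta$ through the usual action of $X^*/X$, and it fixes the node $\tb$.

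If $X$ has type $A$, the action of $\tau$ is therefore trivial. Otherwise $\Delta$ is a tree. It is not of type $E_6$, because $h\ne12$, so $X^*/X$ is a $2$-group and $\tau_0$ acts trivially. An automorphism of a tree which fixes a node reverses no edge. So in all cases each $\tau$-orbit in $\Delta$ is either a single vertex or a pair of orthogonal vertices in $\tb+E$, and pairs occur only if $h>2$.

By \eqref{tw} and Lemma \ref{two}, each orbit sum equals $\psi(\gamma)$ for a root $\gamma$ of degree $s=s(\gamma)$. Consider the affine root with linear part $\gamma$ and value $s/n$ at $x$. It is positive. If $c_i\ge0$ are its coefficients in the simple affine roots, then
\[
s=\sum c_id_i\ge\sum c_is_i .
\]
The numbers $c_is_i/s$ are the coefficients of its coroot, so they are integers. Hence $\gamma=\gamma_i$ and $d_i=s_i$ for some $i$.

The orbit sums satisfy a linear relation with positive coefficients, since $\Delta$ is an extended diagram. So they include all the $\psi(\gamma_i)$ of some simple ideal. For that ideal, equality holds in \eqref{ineq}.
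\prend

\subsection{The relation $\sim$}

For a pair in $\CT$, let $Q$ be the root sublattice of $N$. Primes refer to a second pair in $\CT$.

\begin{lmm}\label{glue}
To each $(\tau,\tb)\in\CT$ one can attach an element $c\in N/Q$ of order $m$, generating the image of $N_\tau$, with the following property. If an isometry $\mu:N\to N'$ sends $c$ to $kc'$, then there is $x\in Co_0$ with $x\tau x^{-1}=\tau'^{\,k}$ and $x\tb\equiv\tb'\pmod\Lambda$.
\end{lmm}

\pr The stabilizer of $z$ in $O(\Pi)$ is $N\rtimes O(N)$. The reflections in roots orthogonal to $z$ generate its subgroup $Q\rtimes W(N)$. As $z$ lies in the closed Leech chamber, the stabilizer $A$ of $z$ in $Co_\infty$ is a complement to this subgroup.

Hence the elements of $A$ that act on $N$ through $W(N)$ form a group isomorphic to $N/Q$. The isomorphism is $a\mapsto av-v$, for any $v\in\Pi$ with $\la v,z\ra=-1$. By Proposition \ref{C3}, $\tau$ belongs to this group, and we let $c$ be its image. It has order $m$ and comes from $N_\tau$. It generates the image of $N_\tau$, because $[L_A(c_\tau):R_\tau]=m$.

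Extend $\mu$ to an isometry of $\Pi$ sending $z$ to $z'$. Composing with reflections that fix $z'$, we obtain $a\in Co_\infty$ with $a\tb=\tb'$ which induces the same map $N/Q\to N'/Q'$. Then $a\tau a^{-1}=\tau'^{\,k}$. Take for $x$ the linear part of $a$.
\prend

\begin{lmm}\label{power}
If $(\tau,\tb)\in\CT$ and $k$ is prime to $m$, then $V(\tau^k,\beta)\cong V(\tau,\beta)$.
\end{lmm}

\pr Inverting $\tg$ and conjugating by $-1\in Co_0$ shows that the sign of $k$ does not matter. So it suffices to find $x\in Co_0$ with $x\tau x^{-1}=\tau^{\pm k}$ and $x\beta\equiv\beta\pmod{\pi\Lambda}$. Only $m=5,7,8,10$ need attention. For $m=7$ and $m=8$, the group $G_\tau$ contains an element conjugating $\tau$ to $\tau^2$ and $\tau^3$, respectively, and this is enough.

Let $5\mid m$. We must realize $k\equiv\pm2\pmod5$. Since $5$ divides $|N/Q|$, the root system of $N$ is $A_{24}$, $A_4^6$ or $A_9^2D_6$. We use their glue codes and groups from \cite[Chapter 16]{CS}. The first is impossible, since $\tau$ fixes a vertex. In the other two we find $\mu\in O(N)$ with $\mu c=kc$ and $k\equiv\pm2\pmod 5$.

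For $A_4^6$, the glue code is a self-dual $[6,3,4]$ code over $\mathbb F_5$, and $O(N)$ induces $PGL_2(5)$ on the coordinates. The word $c$ has weight $4$, as $N_\tau$ has rank $16$. It is determined up to a scalar by its support, and it has entries of both kinds, $\pm1$ and $\pm2$. An isometry permuting the support cyclically therefore multiplies $c$ by $\pm2$.

For $A_9^2D_6$, an isometry exchanging the two copies of $A_9$ multiplies the word $[240]$ of order $5$ by $\pm2$. If $m=10$, then $\sigma$ acts nontrivially on both copies, as $N_\sigma$ has rank $12$. Only one word of order $2$, namely $[552]$, has this property, so that word is fixed.

Lemma \ref{glue} now gives $x_1\in Co_0$ with $x_1\tau x_1^{-1}=\tau^k$ and $x_1\tb\equiv\tb\pmod\Lambda$. By Lemma \ref{ext}, the isometry $\theta^{-1}x_1\theta$ of $E$ extends to an element $x$ normalizing $\la\tau\ra$, and $x\beta\equiv\beta\pmod{\pi\Lambda}$.

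It remains to compare the actions of $x$ and $x_1$ on $\la\tau_0\ra$. As $G_{\tau_0}$ is dihedral, this action defines a homomorphism $\varepsilon:O(E)\to\mathbb F_5^\times/\{\pm1\}$, and $\varepsilon(-1)=1$. By (A4), $\theta=y\sqrt5$ for some $y\in O(E)$, and $\theta^{-1}x_1\theta=\pm y^{-1}x_1y$. Hence $\varepsilon(x)=\varepsilon(x_1)$, as required.
\prend

\noindent{\bf [Proof of Theorem \ref{Main}]}\quad
We show that the following are equivalent for two pairs in $\CT$.
\begin{enumerate}
\item[(i)] $(\tau,\tb)\sim(\tau',\tb')$.
\item[(ii)] Some $x\in Co_0$ satisfies $x\la\tau\ra x^{-1}=\la\tau'\ra$ and $x\tb\equiv\tb'\pmod{\Lambda^{\tau'}}$.
\item[(iii)] Some $x\in Co_0$ satisfies $x\la\tau\ra x^{-1}=\la\tau'\ra$ and $x\beta\equiv\beta'\pmod{(\Lambda^{\tau'})^*}$.
\item[(iv)] $V(\tau,\beta)\cong V(\tau',\beta')$.
\end{enumerate}

Condition (i) provides an isometry $N\to N'$ carrying $N_\tau$ to $N'_{\tau'}$, so it implies (ii) by Lemma \ref{glue}. Conversely, (ii) implies (i), because $\tau\in W(N)$ and all generators of a cyclic subgroup of a Weyl group are conjugate in that group.

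Let $x$ be as in (ii). Since $\tau$ has order at most $2$ on $E$, the map $x:E\to E'$ intertwines $\tau$ and $\tau'$. So does the isometry $\theta'^{-1}x\theta:E\to E'$. The two differ by an isometry of $E$ commuting with $\tau$. By Lemma \ref{ext}, $\theta'^{-1}x\theta$ therefore extends to an element of $Co_0$ conjugating $\la\tau\ra$ to $\la\tau'\ra$, and this element satisfies (iii). The same argument with $\theta'x\theta^{-1}$ shows that (iii) implies (ii).

Condition (iii) implies (iv) by Lemma \ref{power}. Finally, assume (iv). By Proposition \ref{reverse} and the conjugacy of W-elements, $\tg$ and $\tg'$ are conjugate in $\Aut(V_\Lambda)$. The description of conjugacy classes in Section \ref{S:tw} gives (iii).
\prend

The proof allows $\theta$ and $\theta'$ to be chosen independently, even when $\tau=\tau'$. So the bijection does not depend on the choice made after Theorem \ref{dual}.

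\appendix
\section{Properties of the lattices $\Lambda^\tau$ and $\Lambda_\tau$}\label{app}

We collect the published data used above. None of these statements involves VOAs.

\begin{table}[ht]
\centering\small
\caption{The classes in $\CP_0$}\label{T:P0}
\smallskip
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
Class&Frame shape&$\ell$&$c_\tau$&No.\ in \cite{HM}&Genus of $\Lambda^\tau$&$G_\tau$\\\hline
$1A$&$1^{24}$&1&&1&unimodular&$1$\\
$2A$&$1^82^8$&2&$(1^8)$&2&$2_{II}^{+8}$&$2$\\
$3B$&$1^63^6$&3&$(1^6)$&4&$3^{+6}$&$3$\\
$4C$&$1^42^24^4$&4&$(1^4|1^2)$&9&$2_2^{+2}4_{II}^{+4}$&$4$\\
$5B$&$1^45^4$&5&$(1234)$&20&$5^{+4}$&$Dih_{10}$\\
$6E$&$1^22^23^26^2$&6&$(11|11|11)$&18&$2_{II}^{+4}3^{+4}$&$Dih_{12}$\\
$7B$&$1^37^3$&7&$(124)$&52&$7^{+3}$&$7{:}3$\\
$8E$&$1^22^14^18^2$&8&$(13|1|1)$&55&$2_5^{+1}4_1^{+1}8_{II}^{+2}$&$SD_{16}$\\\hline
$2C$&$2^{12}$&4&$(1^{12})$&&&\\
$6G$&$2^36^3$&12&$(111|111)$&&&\\
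$10F$&$2^210^2$&20&$(13|11)$&&&\\\hline
\end{tabular}
\end{table}

\begin{itemize}
\item[(A1)] (\cite{HaLa}; see also \cite{PV}.) There are $42$ classes of $Co_0$ whose fixed lattice has rank at least $4$. They are distinguished by their frame shapes, and the ranks are even. Those of rank at least $6$ outside $\CP_0$ are the first six classes of Table \ref{T:bad} and the four classes $2^{16}/1^8$, $3^9/1^3$, $2^64^4/1^4$, $2^53^46^1/1^4$, which have $\phi=1$. In rank $4$, a value $\ell\in\{20,28,36,72\}$ occurs only for $10F$ and $6^4$. The fixed lattices in Table \ref{T:bad} are as shown. For $\tau\in\CP_0$, the level of $\Lambda^\tau$ is $\ell$. For $\sigma\in2C$, we have $\Lambda^\sigma\cong\Lambda_\sigma\cong D_{12}^+(2)$.

\item[(A2)] (\cite[Table 1]{HM}.) For $\tau\in\CP_1$, the map $O(\Lambda_\tau)\to O(\CD(\Lambda_\tau))$ is surjective. Its kernel $G_\tau$ is the pointwise stabilizer of $\Lambda^\tau$ in $Co_0$. This group and the genus of $\Lambda^\tau$ are given in Table \ref{T:P0}.

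\item[(A3)] (\cite{BLS,LS}.) For $\tau\in\CP_0$, let $R_\tau=\bigoplus_{t>1}A_{t-1}^{b_t}$, with the components in decreasing order of $t$. Let $L_A(c_\tau)$ be the even overlattice of index $m$ defined by the word $c_\tau\in\CD(R_\tau)$ of Table \ref{T:P0}. Then $\Lambda_\tau$ embeds in $L_A(c_\tau)$ with cyclic quotient of order $m$, in such a way that $\tau$ acts as an element of $W(R_\tau)$.

\item[(A4)] (\cite{CS2,RS}.) For $\tau\in5B$, the lattice $E=\Lambda^\tau$ is $Q_8(1)$, the root lattice $H_4$ over the integers of $\bQ(\sqrt5)$ with its trace form. It satisfies $\sqrt5E^*=E$ and $|O(E)|=28800$. Thus $W(H_4)$ has index $2$ in $O(E)$. So $O(E)$ normalizes the commutant $\bQ(\sqrt5)$ of $W(H_4)$, and every isometry commutes with $\sqrt5$ up to sign.
\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{BK} B.~Bakalov and V.G.~Kac, Twisted modules over lattice vertex algebras, in \emph{Lie theory and its applications in physics V}, World Scientific, 2004, 3--26.

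\bibitem{BLS} K.~Betsumiya, C.H.~Lam and H.~Shimakura, Automorphism groups of cyclic orbifold vertex operator algebras associated with the Leech lattice and some non-prime isometries, \emph{Israel J. Math.}; arXiv:2105.04191.

\bibitem{Bo85} R.E.~Borcherds, The Leech lattice, \emph{Proc. Roy. Soc. London A} {\bf 398} (1985), 365--376.

\bibitem{Bo87} R.E.~Borcherds, Automorphism groups of Lorentzian lattices, \emph{J. Algebra} {\bf 111} (1987), 133--153.

\bibitem{CLM} N.~Chigira, C.H.~Lam and M.~Miyamoto, Orbifold construction and Lorentzian construction of Leech lattice vertex operator algebra, \emph{J. Algebra} {\bf 593} (2022), 26--71.

\bibitem{CS2} J.H.~Conway and N.J.A.~Sloane, Low-dimensional lattices II: Subgroups of $GL(n,\bZ)$, \emph{Proc. Roy. Soc. London A} {\bf 419} (1988), 29--68. See also the entry Q8(1) in the Catalogue of Lattices of G.~Nebe and N.J.A.~Sloane.

\bibitem{CS} J.H.~Conway and N.J.A.~Sloane, \emph{Sphere packings, lattices and groups}, third edition, Springer, 1999.

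\bibitem{DL} C.~Dong and J.~Lepowsky, The algebraic structure of relative twisted vertex operators, \emph{J. Pure Appl. Algebra} {\bf 110} (1996), 259--295.

\bibitem{DM} C.~Dong and G.~Mason, Holomorphic vertex operator algebras of small central charge, \emph{Pacific J. Math.} {\bf 213} (2004), 253--266.

\bibitem{DSW} T.~Driscoll-Spittler, N.R.~Scheithauer and J.~Wilhelm, Reflective modular varieties and their cusps, arXiv:2312.02768.

\bibitem{ELMS} J.~van Ekeren, C.H.~Lam, S.~M\"oller and H.~Shimakura, Schellekens' list and the very strange formula, \emph{Adv. Math.} {\bf 380} (2021), 107567.

\bibitem{EMS} J.~van Ekeren, S.~M\"oller and N.R.~Scheithauer, Construction and classification of holomorphic vertex operator algebras, \emph{J. Reine Angew. Math.} {\bf 759} (2020), 61--99.

\bibitem{HaLa} K.~Harada and M.L.~Lang, On some sublattices of the Leech lattice, \emph{Hokkaido Math. J.} {\bf 19} (1990), 435--446.

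\bibitem{Ho} G.~H\"ohn, On the genus of the Moonshine module, arXiv:1708.05990.

\bibitem{HM} G.~H\"ohn and G.~Mason, The 290 fixed-point sublattices of the Leech lattice, \emph{J. Algebra} {\bf 448} (2016), 618--637.

\bibitem{Ko} S.~Kond\=o, Niemeier lattices, Mathieu groups, and finite groups of symplectic automorphisms of $K3$ surfaces, \emph{Duke Math. J.} {\bf 92} (1998), 593--603.

\bibitem{LM} C.H.~Lam and M.~Miyamoto, A lattice theoretical interpretation of generalized deep holes of the Leech lattice vertex operator algebra, \emph{Forum Math. Sigma} {\bf 11} (2023); arXiv:2205.04681.

\bibitem{LS} C.H.~Lam and H.~Shimakura, Extra automorphisms of cyclic orbifolds of lattice vertex operator algebras, \emph{J. Pure Appl. Algebra}; arXiv:2103.08085.

\bibitem{MS} S.~M\"oller and N.R.~Scheithauer, Dimension formulae and generalised deep holes of the Leech lattice vertex operator algebra, \emph{Ann. of Math.} {\bf 197} (2023), 221--288.

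\bibitem{MS2} S.~M\"oller and N.R.~Scheithauer, A geometric classification of the holomorphic vertex operator algebras of central charge 24, \emph{Algebra Number Theory} {\bf 18} (2024); arXiv:2112.12291.

\bibitem{Ni} V.V.~Nikulin, Integral symmetric bilinear forms and some of their applications, \emph{Math. USSR Izv.} {\bf 14} (1980), 103--167.

\bibitem{PV} D.~Persson and R.~Volpato, Fricke S-duality in CHL models, arXiv:1504.07260.

\bibitem{RS} E.M.~Rains and N.J.A.~Sloane, The shadow theory of modular and unimodular lattices, \emph{J. Number Theory} {\bf 73} (1998), 359--389.

\end{thebibliography}
\end{document}
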